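\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def \a {\alpha}
\def \b {\beta}
\def \g {\gamma}
\def \d {\delta}
\def \e {\varepsilon}
\def \k {\kappa}
\def \l {\lambda}
\def \s {\sigma}
\def \th {\theta}
\def \n {\nabla}
\def \p {\partial}
\def \D {\Delta}
\def \La {\Lambda}
\def \cC {\mathcal{C}}
\def \cM {\mathcal{M}}
\def \bd {\mathbf{d}}
\def \trho {\tilde{\rho}}
\def \fmin {\phi_{\min}}
\def \ddt {\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{Tr}

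\begin{document}

\title[Flocks nearly aligned in all directions but one]{Global existence and stability of flocks nearly aligned in all directions but one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the pressureless Euler alignment system on $\T^n$ with the singular kernel $|x|^{-n-\a}$, $0<\a<2$. We show that a solution is global and flocks exponentially fast as soon as $n-1$ components of the initial velocity are close to constants. The remaining component and the density may be arbitrarily large. Closeness is measured in a scaling-critical norm, and no higher norm of the small components enters the threshold. For $\a>1$ a bound on their amplitude is enough. We also prove that large unidirectional and planar solutions are stable under general perturbations.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the Euler alignment system
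\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\rho_t + \n \cdot (\rho u) & = 0, \\
u_t + u \cdot \n u &= \cC(\rho,u),
\end{aligned} \right. \qquad (x,t)\in \T^n \times \R_+,\quad n\geq 2,
\end{equation}
where $\T^n=\R^n/2\pi\Z^n$ and the alignment force is
\[
\cC(\rho,u)= u\La\rho-\La(\rho u)=\int_{\T^n}\phi(x-y)(u(y)-u(x))\rho(y)\dd y .
\]
Here $0<\a<2$,
\[
\phi(x)=\sum_{k\in\Z^n}\frac{1}{|x+2\pi k|^{n+\a}},\qquad
\La f(x)=\mathrm{p.v.}\int_{\R^n}\frac{f(x)-f(x+z)}{|z|^{n+\a}}\dd z ,
\]
so that $\La$ is a positive multiple of $(-\D)^{\a/2}$. The system is a hydrodynamic form of the Cucker--Smale model \cite{CS} in which nearby agents dominate the communication. In one dimension all smooth data without vacuum give global solutions, as shown by Shvydkoy and Tadmor \cite{ST1,ST2,ST3} and by Do, Kiselev, Ryzhik and Tan \cite{DKRT}. Those proofs rely on the quantity $e=\n\cdot u-\La\rho$, which obeys
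\begin{equation}\label{e:e}
e_t+\n\cdot(ue)=(\n\cdot u)^2-\tr(\n u)^2 .
\end{equation}
The right hand side is zero for $n=1$. For $n\geq2$ it is not, and regularity for general data is an open problem.

Two kinds of global results are available in higher dimensions. In the first, the whole velocity field is close to a constant. Shvydkoy \cite{Shv} proved global existence and flocking if $\rho_0^{-1}$, $\rho_0$ and the third derivatives of $u_0,\rho_0$ are bounded by $R$, and the amplitude of $u_0$ is at most $R^{-N}$. Danchin, Mucha, Peszek and Wr\'oblewski \cite{DMPW} treated $1<\a<2$ on $\R^n$, with $u_0$ and $\rho_0-1$ both small in critical Besov spaces; see \cite{BMTX} for the system with pressure. In the second kind, the velocity is large but exactly unidirectional, $u=U(x,t)\bd$, which makes the source in \eqref{e:e} vanish. Global regularity in this class is due to Lear and Shvydkoy \cite{LS2} for $1<\a<2$, to Li, Miao, Tan and Xue \cite{LMTX} for $\a=1$ (after a partial result of Lear \cite{Lear}), and recently to Tan and Xue \cite{TX} for $0<\a<1$. To our knowledge, data that are only close to this class have been treated just for smooth kernels \cite{LS1}.

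Our purpose is to prove that near alignment is needed only in $n-1$ directions, and only in a critical norm. We first fix the terminology. Data $(u_0,\rho_0)$ are \emph{admissible} if they lie in $H^m\times H^{m-1+\a}$ for an integer $m\geq n+4$, and $\rho_0>0$. The mass $\cM=\int\rho\dd x$ and the mean velocity $\bar u=\cM^{-1}\int\rho u\dd x$ are conserved. We say that a solution \emph{flocks} if it is global, belongs to $C_w([0,\infty);H^m\times H^{m-1+\a})$, and for some profile $\rho_\infty$ and some $C,\d>0$
\[
|u(t)-\bar u|_{C^1}+|\rho(t)-\rho_\infty(\cdot-t\bar u)|_{C^1}\leq Ce^{-\d t}.
\]
Throughout, we fix any exponent $\g$ in the range below and define $p$ and $s$ by
\begin{equation}\label{e:exp}
\max\Big\{0,\frac{\a-1}{2}\Big\}<\g<\min\{1,\a\},\qquad p=\frac n\g,\qquad s=\g+1-\a .
\end{equation}
Thus $p>2$ and $-\g<s<1$. We write $|\cdot|_q$ for the norm of $L^q$, and $\|\cdot\|_r$ for the norm of the Besov space $B^r_{p,1}(\T^n)$. The norms $\|u\|_s$ and $\|\rho\|_\g$ are critical for the scaling $\l^{\a-1}u(\l x,\l^\a t)$, $\rho(\l x,\l^\a t)$ of \eqref{e:main}.

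\begin{theorem}\label{t:main}
Let $n\geq2$ and $0<\a<2$.
\begin{itemize}
\item[(i)] For every $R\geq2$ there is $\e=\e(R,n,\a,\g)>0$ with the following property. Let $(u_0,\rho_0)$ be admissible, let $\bd$ be any unit vector, and write $u_0-\bar u=U_0\bd+u_0^\perp$ with $u_0^\perp\cdot\bd=0$. If
\[
|\rho_0^{-1}|_\infty,\ |\rho_0|_{C^3},\ |U_0|_{C^2}\leq R,\qquad \|u_0^\perp\|_s\leq\e,
\]
then the solution is global and flocks.
\item[(ii)] Let $\g<\mu<1$. There is $N=N(n,\a,\g,\mu)$ such that the same conclusion holds for all admissible data which satisfy, for some $R\geq2$,
\[
|\rho_0^{-1}|_\infty,\ |\rho_0|_{C^\mu}\leq R,\qquad \|u_0-\bar u\|_s\leq R^{-N}.
\]
\end{itemize}
\end{theorem}

Since $\|f\|_s\lesssim|f|_\infty^{1/2}|f|_{C^2}^{1/2}$, part (ii) contains the theorem of \cite{Shv}. Part (i) shows that, under the same bounds on third derivatives, it is enough that the range of $u_0$ be close to a \emph{line} rather than to a point. The threshold we obtain in (i) is not polynomial in $R$.

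No higher norm of the small part of the velocity is restricted. If $\a>1$ we may choose $\g<\a-1$. Then $s<0$ and $\|f\|_s\lesssim|f|_\infty$, so small amplitude suffices regardless of derivatives. Rapidly oscillating $u_0^\perp$ of large amplitude are also allowed. If $\a\leq1$ we may take $\g$ close to $0$, so smallness in $C^{\nu}$ for any $\nu>1-\a$ suffices. For $\a<1$, a threshold in $C^\nu$ with $\nu<1-\a$ would imply, by rescaling with large $\l\in\N$, global regularity for all data with $\rho_0\equiv1$. We do not solve that problem.

The proof also gives stability of large solutions. This extends the stability of flocking states proved in \cite{Shv}.

\begin{theorem}\label{t:stab}
Let $(v,\trho)$ be a global solution with admissible data such that $|\n v|_\infty\in L^1\cap L^\infty(\R_+)$. Then it flocks, and there are $\e_0,\vartheta,C>0$ such that all admissible data with
\[
\e:=\|u_0-v_0\|_s+\|\rho_0-\trho_0\|_\g\leq\e_0
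\]
give solutions that flock, with $|\bar u-\bar v|+|\rho_\infty-\trho_\infty|_\infty\leq C\e^\vartheta$. If $v$ is constant, one can take $\vartheta=1$.

Admissible data $(v_0,\trho_0)$ of any size generate such a solution if they are unidirectional, $v_0-\bar v=U_0\bd$, or planar, that is, functions of $k\cdot x$ for some $k\in\Z^n\setminus\{0\}$.
\end{theorem}

In the planar case all $n$ components of the velocity may be large.

The proof has three parts: a regularity criterion, bounds on unidirectional solutions, and a perturbation argument in critical norms. In the first and third we split the density into a smooth part and a small part, as Danchin \cite{Dan} did for compressible viscous fluids. The model for Theorem~\ref{t:stab} is the stability theory of \cite{GIP} for the Navier--Stokes equations. The second part is essentially known when $\bd$ is a coordinate vector \cite{LS2,LMTX,TX}. We need bounds that depend only on $R$ and hold for every $\bd$, including irrational directions, which cannot be rotated to an axis of the torus. We therefore give a different, short proof. It integrates the momentum equation once in time, in the spirit of \cite{HKPZ,LLST}. The resulting equation \eqref{e:theta} has the same left hand side as the equation found in \cite{TX} for $\n\La^{-1}U$, but its forcing is local.

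\section{Proof of the main result}

Unless stated otherwise, the constants $C,c,c_0,c_1,\dots$ and those implicit in $\lesssim$ depend only on $n,\a,\g$. Differential inequalities are understood in integrated form. Estimates on vectors are carried out componentwise.

\medskip

\noindent\textsc{Local theory and alignment}. We use the following result of \cite[Theorem 1.1]{LS2}. Admissible data give rise to a unique solution with $\rho>0$ in $C_w([0,T);H^m\times H^{m-1+\a})$ on a maximal interval $[0,T)$, and if $T<\infty$, then $|\n u|_\infty+|\n\rho|_\infty$ is unbounded on $[0,T)$. Because $m\geq n+4$, both $u$ and $\rho$ are continuous in time with values in $C^3$, and all norms used below are finite and continuous in time.

By Galilean invariance we may assume $\bar u=0$. Let $\mathbf{e}$ be a unit vector and $\fmin=\min\phi$. At a maximum point of $\mathbf{e}\cdot u$ we have $\mathbf{e}\cdot\cC(\rho,u)\leq-\fmin\cM\max(\mathbf{e}\cdot u)$. Hence $e^{\fmin\cM t}|\mathbf{e}\cdot u(t)|_\infty$ is non-increasing, cf.\ \cite{ST1,Shv}. In particular, unidirectional data remain unidirectional, and
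\begin{equation}\label{e:A}
|u(t)|_\infty\leq e^{-\fmin\cM(t-\tau)}|u(\tau)|_\infty,\qquad |u(\tau)|_\infty\leq\frac1\tau\int_0^\tau|u|_\infty\dd t',\qquad t\geq\tau .
\end{equation}

\medskip

\noindent\textsc{Preliminary estimates}. Let $\chi$ be a smooth radial function, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. Set $S_j=\chi(2^{-j}D)$ for $j\geq0$, $S_j=0$ for $j<0$, and
\[
\D_j=S_j-S_{j-1},\qquad f_j=\D_jf,\qquad f_{(j)}=(S_{j+2}-S_{j-3})f,\qquad \|f\|_r=\sum_{j\geq0}2^{jr}|f_j|_p .
\]
Letter subscripts $i,j,k$ will denote these blocks, while $u_0,\rho_0,\dots$ still denote initial data. We use freely Bernstein's inequalities, the embeddings
\[
|f|_\infty\lesssim\|f\|_\g,\quad |\n f|_\infty\lesssim\|f\|_{\g+1},\quad \|f\|_{-1}\lesssim|f|_\infty,\quad \|f\|_r\lesssim|f|_{C^\nu}\ \ (r<\nu),
\]
and the standard product laws (see \cite[Chapter 2]{BCD})
\begin{equation}\label{e:prod}
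\begin{aligned}
\|fg\|_r&\lesssim|f|_\infty\|g\|_r+|g|_\infty\|f\|_r, && r>0,\\
\|fg\|_r&\lesssim\|f\|_\g\|g\|_r, && -\g<r\leq\g .
\end{aligned}
\end{equation}
We also use the elementary bound, for a kernel $h$ on $\R^n$,
\begin{equation}\label{e:ker}
|h*(gf)-g\,(h*f)|_p\leq|\n g|_\infty|f|_p\int_{\R^n}|z||h(z)|\dd z .
\end{equation}
Denote
\[
T_r(u,f)=|\n u|_\infty\|f\|_r+\sum_j2^{jr}\big|[\D_j,u\cdot\n]f\big|_p .
\]
The $L^p$ energy estimate for each block gives
\begin{equation}\label{e:transport}
\ddt\|f\|_r\leq\|f_t+u\cdot\n f\|_r+CT_r(u,f).
\end{equation}
The first two bounds of the next lemma are variants of \cite[Lemma 2.100]{BCD}.

\begin{lemma}\label{l:comm}
We have
\begin{align}
T_r(u,f)&\lesssim\|u\|_{\g+1}\|f\|_r, && -\g<r<1, \label{e:T1}\\
T_r(u,f)&\lesssim|\n u|_\infty\|f\|_r+\min\{|\n f|_\infty\|u\|_r,\,|f|_\infty\|u\|_{r+1}\}, && r>0, \label{e:T2}\\
\|\cC(g,w)\|_{r+1-\a}&\lesssim|g|_\infty\|w\|_{r+1}+\|g\|_r|\n w|_\infty, && r>\a-1, \label{e:C2}\\
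\|\cC(g,w)\|_s&\lesssim\|g\|_\g\|w\|_{\g+1}. \label{e:C1}
\end{align}
\end{lemma}

\begin{proof}
Adding a constant to $u$ does not change $T_r$, so let $u$ have zero average. By the location of the spectra,
\[
[\D_j,u\cdot\n]f=[\D_j,S_{j-4}u\cdot\n]f_{(j)}-(u-S_{j-4}u)\cdot\n f_j+\sum_{k\geq j-3}\D_j(u_k\cdot\n S_{k+5}f).
\]
By \eqref{e:ker} and $|u-S_{j-4}u|_\infty\lesssim2^{-j}|\n u|_\infty$, the first two terms contribute $C|\n u|_\infty\|f\|_r$. For $r>0$ the last one contributes $C\sum_k2^{kr}|u_k|_p|\n S_{k+5}f|_\infty$. Since $|\n S_{k+5}f|_\infty\lesssim\min\{|\n f|_\infty,2^k|f|_\infty\}$, this proves \eqref{e:T2}. For \eqref{e:T1}, we use $|\n S_{k+5}f|_\infty\lesssim2^{k(1+\g-r)}\|f\|_r$ when $k\leq j+3$. When $k\geq j+4$ we may replace $S_{k+5}f$ by $f_{(k)}$. Bernstein's inequality from $L^{p/2}$ to $L^p$ then bounds the term by $C2^{j\g}2^k|u_k|_p|f_{(k)}|_p$, and the sum over $j<k$ is geometric because $r+\g>0$.

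Next, write
\[
\cC(g,w)=\sum_k\cC(g_k,S_{k-4}w)+\sum_k\cC(S_{k-4}g,w_k)+\sum_{|i-k|\leq3}\cC(g_i,w_k).
\]
In the first two sums the $k$-th term has spectrum in an annulus $|\xi|\sim2^k$. In the first sum it is the commutator of $S_{k-4}w$ with $\La(S_{k+2}-S_{k-3})$, applied to $g_k$. Therefore, using \eqref{e:ker},
\[
|\cC(g_k,S_{k-4}w)|_p\lesssim2^{k(\a-1)}|\n w|_\infty|g_k|_p,\qquad|\cC(S_{k-4}g,w_k)|_p\lesssim2^{k\a}|g|_\infty|w_k|_p .
\]
So these two sums obey \eqref{e:C2} for every $r$, and the case $r=\g$ gives \eqref{e:C1} for them. The terms of the third sum have spectrum in a ball $|\xi|\lesssim2^k$, and
\[
|\D_j\cC(g_i,w_k)|_p\lesssim2^{k\a}\min\{|g|_\infty,\,2^{j\g}|g_i|_p\}\,|w_k|_p .
\]
We sum over $j\leq k+C$. The first bound gives \eqref{e:C2} because $r+1-\a>0$. The second gives \eqref{e:C1} because $s+\g>0$ and $s+\g+\a=\g+(\g+1)$.
\end{proof}

\medskip

\noindent\textsc{Lower bounds on dissipation}. The following inequalities are known, see \cite{CMZ,WZ}. We include a short proof on the torus.

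\begin{lemma}\label{l:diss}
Let $f$ be a real periodic function with spectrum in $2^{j-1}\leq|\xi|\leq2^{j+1}$, $j\geq1$. Then $\int|f|^{p-2}f\La f\dd x\geq c2^{j\a}|f|_p^p$. If $f(x)=|f|_\infty$, then $\La f(x)\geq c2^{j\a}|f|_\infty$.
\end{lemma}

\begin{proof}
Let $h$ be the kernel of the multiplier $\chi(2^{-j-1}\xi)-\chi(2^{-j+2}\xi)$. It has zero integral, and $|h(z)|\lesssim2^{-j\a}|z|^{-n-\a}$. With $\d_zf=f(\cdot+z)-f$ we have $f=\int h(z)\d_zf\dd z$. This gives the second claim, since $\d_zf(x)\leq0$ for all $z$. It also gives, by Jensen's inequality,
\[
|f|_p^p\lesssim2^{-j\a}\int_{\R^n}|\d_zf|_p^p\frac{\dd z}{|z|^{n+\a}} .
\]
The first claim follows by symmetrizing $\int|f|^{p-2}f\La f$ and using $\d_z(|f|^{p-2}f)\,\d_zf\geq c|\d_zf|^p$.
\end{proof}

This yields full parabolic smoothing for the alignment force when the density is large but has bounded spectrum.

\begin{lemma}\label{l:lin}
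Let $0<a\leq1\leq K$ and $\ell\geq0$. Suppose that $a\leq b(x,t)\leq K$, that $b(\cdot,t)$ has spectrum in $|\xi|\leq2^{\ell+1}$, and that $w_t+u\cdot\n w=\cC(b,w)+f$. Then for $-1\leq r\leq3$,
\[
\ddt\|w\|_r+c_0a\|w\|_{r+\a}\leq L\|w\|_{-1}+\|f\|_r+CT_r(u,w),\qquad L=(2^{\ell+1}K/a)^{C}.
\]
\end{lemma}

\begin{proof}
The blocks satisfy
\[
\p_tw_j+u\cdot\n w_j+b\La w_j=R_j+f_j-[\D_j,u\cdot\n]w,\qquad R_j=\D_j(w\La b)-[\La\D_j,b]w .
\]
By the convexity inequality $|w_j|^{p-2}w_j\La w_j\geq\frac1p\La|w_j|^p$ of \cite{CC} and Lemma~\ref{l:diss},
\begin{align*}
\int b|w_j|^{p-2}w_j\La w_j\dd x&\geq a\int|w_j|^{p-2}w_j\La w_j\dd x+\frac1p\int|w_j|^p\La b\dd x\\
&\geq(ca2^{j\a}-CK2^{\ell\a})|w_j|_p^p .
\end{align*}
For $j=0$ this holds as well, since the first integral on the right is non-negative and $a\leq K$. Hence
\[
\ddt|w_j|_p+ca2^{j\a}|w_j|_p\leq E_j+|f_j|_p+\big|[\D_j,u\cdot\n]w\big|_p+C|\n u|_\infty|w_j|_p,
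\]
where $E_j=CK2^{\ell\a}|w_j|_p+|R_j|_p$. If $j\geq\ell+4$, we may replace $w$ by $w_{(j)}$ in $R_j$, and \eqref{e:ker} gives
\[
E_j\lesssim K\big(2^{\ell\a}+2^\ell2^{j(\a-1)}\big)|w_{(j)}|_p\lesssim K2^{-(j-\ell)\min\{\a,1\}}2^{j\a}|w_{(j)}|_p .
\]
If $j<\ell+4$, then $E_j\lesssim K2^{\ell\a}|S_{\ell+5}w|_p$. We multiply by $2^{jr}$ and sum. Let $J\geq\ell+4$ be the least integer for which $K2^{-(J-\ell)\min\{\a,1\}}$ is below a suitably small multiple of $a$. The terms $E_j$ with $j\geq J$ are absorbed by half of the dissipation. The others add up to at most $CK2^{7J}\|w\|_{-1}\leq L\|w\|_{-1}$.
\end{proof}

\medskip

\noindent\textsc{Regularity criterion and flocking}. The next statement reduces everything to bounds at the critical level.

\begin{proposition}\label{p:crit}
There is $c_1>0$ with the following property. Let $(u,\rho)$ be a maximal solution with $\bar u=0$. Suppose that on $[0,T)$, for some $0<a\leq1\leq K$ and $\ell\geq0$,
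\begin{equation}\label{e:crit}
a\leq\rho\leq K,\qquad|\rho-S_\ell\rho|_\infty\leq c_1a,\qquad\int_0^T|\n u|_\infty\dd t\leq K .
\end{equation}
Then $T=\infty$ and the solution flocks. Moreover, for $r=\g+1$ and $r=\g+2$,
\begin{equation}\label{e:high}
\sup_t\big(\|\rho\|_r+\|u\|_{r+1-\a}\big)+\int_0^T\|u\|_{r+1}\dd t\leq C(a,K,\ell)\big(1+\|\rho_0\|_r+\|u_0\|_{r+1-\a}\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $b=S_\ell\rho$, so that $a/2\leq b\leq2K$. Apply Lemma~\ref{l:lin} at the index $r+1-\a>0$, with $w=u$ and $f=\cC(\rho-b,u)$. By \eqref{e:C2},
\[
\|f\|_{r+1-\a}\lesssim c_1a\|u\|_{r+1}+|\n u|_\infty\|\rho\|_r,
\]
and the first term is absorbed if $c_1$ is small. Each component of $u$ vanishes somewhere, so $\|u\|_{-1}\lesssim|\n u|_\infty$. Together with \eqref{e:T2} this gives
\[
\ddt\|u\|_{r+1-\a}+\frac{c_0a}{4}\|u\|_{r+1}\leq C|\n u|_\infty\big(L+\|u\|_{r+1-\a}+\|\rho\|_r\big).
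\]
For the density, \eqref{e:transport}, \eqref{e:prod} and \eqref{e:T2} give
\[
\ddt\|\rho\|_r\leq C|\n u|_\infty\|\rho\|_r+CK\|u\|_{r+1}.
\]
We add a small multiple of the second inequality to the first, so that the last term is absorbed. Gr\"onwall's lemma yields \eqref{e:high}.

Taking $r=\g+2$, we see that $\rho$ is bounded in $C^2$ and $u$ is bounded in $C^{2-\a/2}$. Hence $T=\infty$. Interpolation with \eqref{e:A} shows that $|u|_{C^1}$ decays exponentially, and then so does $|\rho_t|_\infty=|\n\cdot(\rho u)|_\infty$. Thus $\rho$ converges exponentially in $L^\infty$, and by interpolation in $C^1$.
\end{proof}

\medskip

\noindent\textsc{Unidirectional solutions}. We now verify the criterion for the large part of the data.

\begin{proposition}\label{p:uni}
Let $(U_0\bd,\rho_0)$ be admissible, with $|\bd|=1$, $\int\rho_0U_0\dd x=0$ and
$|\rho_0^{-1}|_\infty$, $|\rho_0|_{C^3}$, $|U_0|_{C^2}\leq R$. Then \eqref{e:crit} holds with $a,K,\ell$ depending only on $R,n,\a,\g$.
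\end{proposition}

\begin{proof}
In this proof $C$ and $c$ may depend on $R$, but not on $\bd$ or on time. We have $u=U\bd$. Put $\p=\bd\cdot\n$ and $D_t=\p_t+U\p$. By \eqref{e:A}, $|U|_\infty\leq Ce^{-ct}$.

\smallskip
\emph{Step 1: bounds on the density.} This step follows \cite{ST2,LS2}. The right hand side of \eqref{e:e} vanishes, so $q=e/\rho$ is transported and $|q|\leq C$. The continuity equation reads
\[
D_t\rho=-q\rho^2-\rho\La\rho .
\]
At a point where $\rho$ takes its maximum $\rho_+$, we have $\La\rho\geq c\l^{-\a}\rho_+-\l^{-n-\a}\cM$ for every $\l\leq1$. For small $\l$ this gives $\rho_+'\leq\rho_+(C-\rho_+)$. At a point where $\rho$ takes its minimum $\rho_-$, we have $-\La\rho\geq\fmin(\cM-(2\pi)^n\rho_-)$, so $\rho_-'\geq\rho_-(c-C\rho_-)$. Hence $c\leq\rho\leq C$.

\smallskip
\emph{Step 2: integration of the momentum equation.} Let
\[
\Phi(x,t)=\int_0^t(\rho U)(x,\tau)\dd\tau .
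\]
This function is periodic, $|\Phi|\leq C$, and $\rho=\rho_0-\p\Phi$. Therefore $D_t\Phi=U\rho_0$, and
\[
D_t(U+\La\Phi)=U\La\rho-\La(\rho U)+\La(\rho U)+U\La(\rho_0-\rho)=U\La\rho_0 .
\]
The particle located at $x$ at time $t$ started from $x-\eta\bd$, where $|\eta|\leq\int_0^t|U|_\infty\leq C$. Integrating the two identities along its path, we find
\[
\Phi=\int_0^\eta\rho_0(x-\zeta\bd)\dd\zeta,\qquad U+\La\Phi=U_0(x-\eta\bd)+\int_0^\eta(\La\rho_0)(x-\zeta\bd)\dd\zeta .
\]
Since $\rho_0\geq1/R$, the first relation determines $\eta$ as a $C^3$ function of $(x,\Phi)$. Also $|\La\rho_0|_{C^{2-\a/2}}\leq C$. Consequently
\begin{equation}\label{e:F}
U=F(x,\Phi)-\La\Phi,
\end{equation}
where $F$ does not depend on time and $|F|_{C^{2-\a/2}}\leq C$ on the range $|\Phi|\leq C$. Set
\[
\th=\n\Phi,\qquad G=(\n_xF)(x,\Phi)+(\p_\Phi F)(x,\Phi)\,\th .
\]
Then $\n U=G-\La\th$ and $\n\rho=\n\rho_0-\p\th$. The identity $\th_t=\n(\rho U)$ becomes
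\begin{equation}\label{e:theta}
\th_t+U\p\th+\rho\La\th=f:=U\n\rho_0+\rho G,\qquad\th|_{t=0}=0 .
\end{equation}

\smallskip
\emph{Step 3: $\th$ is bounded.} We use the nonlinear maximum principle of \cite{CV}. Let $\th^*$ be a component of $\pm\th$, with a positive maximum at $x$. We insert the factor $1-\chi(z/\l)$ in the integral defining $\La\th^*(x)$, and integrate by parts using $\th=\n\Phi$. This gives
\[
\La\th^*(x)\geq c\l^{-\a}\th^*(x)-C\l^{-1-\a}|\Phi|_\infty .
\]
The corresponding component of $f$ is bounded by $C(1+|\th^*|)$. For small $\l$ we get $(\max\th^*)'\leq C-\max\th^*$. So $|\th|\leq C$ and $|f|\leq C$. It follows that
\begin{equation}\label{e:Umod}
|U(x)-U(y)|\leq C|x-y|^{1-\a}\qquad\text{for }0<|x-y|\leq\pi\sqrt n .
\end{equation}
Indeed, for $\a\geq1$ this only requires $U$ to be bounded. For $\a<1$ it follows from \eqref{e:F}, because $\Phi$ is Lipschitz and $|\La\Phi(x)-\La\Phi(y)|\leq C\int\min\{|z|,|x-y|\}|z|^{-n-\a}\dd z$.

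\smallskip
\emph{Step 4: $\th$ is H\"older continuous.} This is an estimate of the type proved by Silvestre \cite{Sil}, here with a merely bounded coefficient in front of $\La$. We obtain it by a two-point breakthrough argument, as in \cite{IL,KNV}. In this step $\th$ stands for one component, viewed as a periodic function on $\R^n$, and constants do not depend on $\b$ or $M$.

Let $0<\b\leq\min\{\a/2,1-\a/2\}$. Suppose that the $C^\b$ seminorm of $\th$ reaches a value $M>0$ for the first time. At that time there are $x,y$ with $0<\l:=|x-y|\leq\pi\sqrt n$ such that $\th(x)-\th(y)=M\l^\b$. At these points
\[
\p_t(\th(x)-\th(y))\geq0,\qquad\n\th(x)=\n\th(y),\qquad|\n\th(x)|=\b M\l^{\b-1}.
\]
The functions
\[
P(z)=\th(y)+M|z-y|^\b-\th(z),\qquad Q(z)=\th(z)-\th(x)+M|z-x|^\b
\]
are non-negative, and $P(x)=Q(y)=0$. Let $\omega_\b$ be the value of $\La(|\cdot|^\b)$ on the unit sphere. Then
\begin{align*}
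\La\th(x)&=\omega_\b M\l^{\b-\a}+\int_{\R^n}\frac{P(z)\dd z}{|z-x|^{n+\a}},\\
-\La\th(y)&=\omega_\b M\l^{\b-\a}+\int_{\R^n}\frac{Q(z)\dd z}{|z-y|^{n+\a}} .
\end{align*}
We have $|\omega_\b|\leq C\b$. Indeed, the second derivatives of $|z|^\b$ are $O(\b)$ near the unit sphere, and $\big||z|^\b-1\big|\leq\b\big|\ln|z|\big|\max\{1,|z|^{\a/2}\}$ everywhere. In the region $|z-x|\geq2\l$ the two kernels are comparable, and
\[
P(z)+Q(z)=M\big(|z-x|^\b+|z-y|^\b-\l^\b\big)\geq M\l^\b .
\]
Since $c\leq\rho\leq C$, we conclude that
\[
\rho(x)\La\th(x)-\rho(y)\La\th(y)\geq(c-C\b)M\l^{\b-\a}.
\]
By \eqref{e:Umod}, the transport terms at $x$ and $y$ differ by at most $C\b M\l^{\b-\a}$. So \eqref{e:theta} gives
\[
0\leq\p_t(\th(x)-\th(y))\leq C-(c-C\b)M\l^{\b-\a}.
\]
As $\l^{\b-\a}\geq(\pi\sqrt n)^{-2}$, this is false if we fix first $\b$ small and then $M$ large, both in terms of $R$. Hence $|\th|_{C^\b}\leq C$, and therefore $|\rho|_{C^\b}+|G|_{C^\b}\leq C$.

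\smallskip
\emph{Step 5: the gradient of the velocity.} Let $Z(t)=1+\sup_{\tau\leq t}|\La\th(\tau)|_\infty$. Then $|\n U|_\infty\leq CZ$, and so $|f|_{C^\b}\leq CZ$. For $j\geq1$,
\[
\p_t\th_j+U\p\th_j+\rho\La\th_j=f_j-[\D_j,\rho]\La\th-[\D_j,U\p]\th .
\]
Each term on the right is bounded by $C2^{-j\b}Z$. For the first two this is immediate. If $h$ is the kernel of $\D_j$, the last commutator equals
\[
\int_{\R^n}h(x-y)(U(y)-U(x))\,\p_y(\th(y)-\th(x))\dd y,
\]
where $\p_y=\bd\cdot\n_y$, and one integration by parts bounds it by $C2^{-j\b}|\n U|_\infty|\th|_{C^\b}$. By Lemma~\ref{l:diss},
\[
\ddt|\th_j|_\infty+c2^{j\a}|\th_j|_\infty\leq C2^{-j\b}Z,\qquad\text{hence}\qquad|\th_j|_\infty\leq C2^{-j(\a+\b)}Z .
\]
We use this for $j>J$, and the bound $|\th|\leq C$ for $j\leq J$. We get $Z\leq C2^{J\a}+C2^{-J\b}Z$, and a large $J$ gives $Z\leq C$. Thus $\n U=G-\La\th$ is bounded in $C^\b$. Interpolation with $|U|_\infty\leq Ce^{-ct}$ yields $|\n U|_\infty\leq Ce^{-ct}$. Finally $|\rho-S_\ell\rho|_\infty\leq C2^{-\ell\b}$, so \eqref{e:crit} holds.
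\end{proof}

\medskip

\noindent\textsc{Main estimates}. We now perturb a global solution $(v,\trho)$ with $\bar v=0$ which satisfies, for some $0<a\leq1\leq K$,
\begin{equation}\label{e:ref}
\trho\geq a,\qquad\sup_t\|\trho\|_{\g+1}\leq K,\qquad\int_0^\infty\|v\|_{\g+2}\dd t\leq K .
\end{equation}
Let $(u,\rho)$ be a maximal solution with admissible data and $\bar u=0$. Put $w=u-v$ and $\s=\rho-\trho$.

\begin{proposition}\label{p:pert}
{\rm(a)} There are $\e_0,\vartheta,C'>0$, depending only on $a,K,n,\a,\g$, such that if $\e:=\|w_0\|_s+\|\s_0\|_\g\leq\e_0$, then $(u,\rho)$ flocks and $\sup_t\|\s\|_\g\leq C'\e^\vartheta$.

{\rm(b)} There are $c_2,N_1>0$, depending only on $n,\a,\g$, such that if $v=0$, $\|\s_0\|_\g\leq c_2a/2$ and $\|w_0\|_s\leq(2K/a)^{-2N_1}$, then $(u,\rho)$ flocks and
\[
\sup_t\|\s\|_\g\leq\|\s_0\|_\g+(2K/a)^{N_1}\|w_0\|_s .
\]
\end{proposition}

\begin{proof}
Let $c_2$ be a small constant. Since $\|\trho-S_\ell\trho\|_\g\lesssim2^{-\ell}K$, we can choose $\ell$ with $2^\ell\lesssim K/(c_2a)$ such that $b=S_\ell\trho$ satisfies $\|\trho-b\|_\g\leq c_2a$ at all times. Then $a/2\leq b\leq CK$. Once $c_2$ is fixed, the constant $L$ of Lemma~\ref{l:lin} is at most $(2K/a)^C$.

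Let $[0,t^*)$ be the largest subinterval of $[0,T)$ on which
\begin{equation}\label{e:boot}
\|\s\|_\g<c_2a,\qquad\|w\|_s<c_2a,\qquad\int_0^t\|w\|_{\g+1}\dd\tau<1 .
\end{equation}
On this interval, for small $c_2$,
\[
a/2\leq\rho\leq CK,\qquad|\rho-S_\ell\rho|_\infty\leq Cc_2a\leq c_1a/2,\qquad\int_0^{t^*}|\n u|_\infty\dd t\leq CK .
\]
By Proposition~\ref{p:crit} and continuity, it suffices to improve the three bounds in \eqref{e:boot} by a fixed factor on $[0,t^*)$.

The differences satisfy
\begin{align*}
w_t+u\cdot\n w&=\cC(b,w)+\cC(\rho-b,w)+\cC(\s,v)-w\cdot\n v,\\
\s_t+u\cdot\n\s&=-\s\n\cdot u-\n\cdot(\trho w).
\end{align*}
Put $H(t)=\|v\|_{\g+2}$. By \eqref{e:C1}, \eqref{e:T1} and \eqref{e:boot},
\begin{align*}
\|\cC(\rho-b,w)\|_s&\lesssim c_2a\|w\|_{\g+1},\qquad\|\cC(\s,v)\|_s\lesssim H\|\s\|_\g,\\
T_s(u,w)&\lesssim H\|w\|_s+c_2a\|w\|_{\g+1}.
\end{align*}
Also $\|w\cdot\n v\|_s\lesssim H\|w\|_s$. This follows from the second law in \eqref{e:prod} if $s\leq\g$, and from the first if $\g<s<1$. Recall that $s+\a=\g+1$. For small $c_2$, Lemma~\ref{l:lin} gives, with $\k=c_0a/4$,
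\begin{equation}\label{e:w}
\ddt\|w\|_s+\k\|w\|_{\g+1}\leq L\|w\|_{-1}+CH\big(\|w\|_s+\|\s\|_\g\big).
\end{equation}
By \eqref{e:transport}, \eqref{e:T1} and \eqref{e:prod},
\begin{equation}\label{e:sigma}
\ddt\|\s\|_\g\leq C\|u\|_{\g+1}\|\s\|_\g+CK\|w\|_{\g+1}\leq CH\|\s\|_\g+C_1K\|w\|_{\g+1}.
\end{equation}
It remains to control the term $L\|w\|_{-1}$, which is where alignment enters. Both solutions obey \eqref{e:A} with a rate at least $\d:=\fmin a/2$.

\smallskip
(a) Here $C'$ depends on $a$ and $K$. Let
\[
E(t)=\|w\|_s+\frac{\k}{2C_1K}\|\s\|_\g+\frac\k2\int_0^t\|w\|_{\g+1}\dd\tau .
\]
Then $E'\leq L\|w\|_{-1}+C'HE$, and $\int H\leq K$. We have two bounds on $\|w\|_{-1}$. First, $\|w\|_{-1}\leq\|w\|_s\leq E$. Second, if $t^*>1$, then $\int_0^1(|u|_\infty+|v|_\infty)\dd t\leq CK$, so \eqref{e:A} gives $\|w\|_{-1}\leq C'e^{-\d t}$ for $t\geq1$. We use the first bound up to a time $\tau\geq1$ and the second one afterwards. By Gr\"onwall's lemma,
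\[
E(t)\leq C'\big(e^{L\tau}\e+e^{-\d\tau}\big),\qquad t<t^* .
\]
For small $\e$ we may take $\tau=(L+\d)^{-1}\ln(1/\e)$. This gives $E\leq C'\e^\vartheta$ with $\vartheta=\d/(L+\d)$, which improves \eqref{e:boot} if $\e_0$ is small.

\smallskip
(b) Now $H=0$ and $w=u$. Let $Y(t)=\|u\|_s+\k\int_0^t\|u\|_{\g+1}\dd\tau$. By \eqref{e:w}, $Y'\leq L\|u\|_{-1}\leq LY$. So $Y\leq3\|u_0\|_s$ for $t\leq1/L$. For later times, \eqref{e:A} with $\tau=1/L$ gives
\[
|u(t)|_\infty\leq CL\k^{-1}\|u_0\|_s\,e^{-\d(t-1/L)} .
\]
Integrating $Y'\leq CL|u|_\infty$, we obtain $Y\leq C(1+L^2\k^{-1}\d^{-1})\|u_0\|_s$ on $[0,t^*)$. By \eqref{e:sigma}, $\|\s\|_\g\leq\|\s_0\|_\g+C_1K\k^{-1}Y$. All constants here are bounded by powers of $2K/a$. For large $N_1$ we obtain the stated bound, and \eqref{e:boot} is improved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We may assume $\bar u=0$.

(i) Let $(v,\trho)$ be the solution with data $(U_0\bd,\rho_0)$. Its mean velocity is zero. Since $\g+2-\a<2$, we have $\|\rho_0\|_{\g+1}+\|U_0\|_{\g+2-\a}\lesssim R$. By Propositions~\ref{p:uni} and \ref{p:crit}, with $r=\g+1$, this solution is global and satisfies \eqref{e:ref} with $a,K$ depending only on $R,n,\a,\g$. We apply Proposition~\ref{p:pert}(a) with $w_0=u_0^\perp$ and $\s_0=0$.

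(ii) Here constants may also depend on $\mu$. Let $a=1/(2R)$. Since $\|\rho_0-S_k\rho_0\|_\g\lesssim R2^{-k(\mu-\g)}$, there is $k$ with $2^k\leq R^C$ for which this norm is at most $c_2a/2$. Then $S_k\rho_0\geq a$, as $c_2$ is small. The stationary solution $(v,\trho)=(0,S_k\rho_0)$ satisfies \eqref{e:ref} with $K=C2^kR$. So $2K/a$ is at most a fixed power of $R$, and Proposition~\ref{p:pert}(b) applies.
\end{proof}

\medskip

\noindent\textsc{Stability}. We turn to Theorem~\ref{t:stab}. Constants may now depend on $(v,\trho)$, and we assume $\bar v=0$. Since $|\n v|_\infty$ is integrable, $\trho$ stays between two positive constants. Since it is also square integrable, \eqref{e:e} shows that the $e$-quantity of this solution is bounded. Hence $|\La\trho|_\infty\leq C$, and $|\trho-S_\ell\trho|_\infty\leq C2^{-\ell\a}$. Proposition~\ref{p:crit} shows that $(v,\trho)$ flocks and satisfies \eqref{e:ref}.

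The momentum of the perturbed data is
\[
\cM\bar u=\int\rho_0(u_0-v_0)\dd x+\int(\rho_0-\trho_0)v_0\dd x .
\]
By \eqref{e:prod} with $r=\min\{s,\g\}$, this gives $|\bar u|\leq C\e$. Passing to the frame that moves with velocity $\bar u$ therefore changes the initial distance by at most $C\e$. Proposition~\ref{p:pert}(a) shows that $(u,\rho)$ flocks, and letting $t\to\infty$ gives $|\rho_\infty-\trho_\infty|_\infty\leq C\e^\vartheta$. If $v$ is constant, part (b) gives $\vartheta=1$.

Unidirectional data satisfy the hypothesis of the theorem by Propositions~\ref{p:uni} and \ref{p:crit}. Finally, let the data be planar, and put $\bd=k/|k|$ and $U=\bd\cdot v$. By uniqueness, the solution is invariant under translations orthogonal to $k$ on its interval of existence $[0,T)$. So $v\cdot\n$ acts on it as $U\bd\cdot\n$, and $(U\bd,\trho)$ is a unidirectional solution of \eqref{e:main}. The latter is global and satisfies \eqref{e:crit} and \eqref{e:ref}. With $b$ as in the proof of Proposition~\ref{p:pert}, the full velocity solves
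\[
v_t+U\bd\cdot\n v=\cC(b,v)+\cC(\trho-b,v).
\]
Lemma~\ref{l:lin}, \eqref{e:C1} and \eqref{e:T1} give
\[
\ddt\|v\|_s+\k\|v\|_{\g+1}\leq CL|v|_\infty+C\|U\|_{\g+1}\|v\|_s .
\]
Both $|v|_\infty$ and $\|U\|_{\g+1}$ are integrable on $[0,T)$, so $\int_0^T|\n v|_\infty\dd t<\infty$. By Proposition~\ref{p:crit}, $(v,\trho)$ is global and $|\n v|_\infty$ decays exponentially. This completes the proof of Theorem~\ref{t:stab}. \qed

\end{document}
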